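# Convergence of the Sum over Free-Fall Paths for Fields of Arbitrary Spin on a Hilbert Bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drechsler's second order wave equation for a particle of type $[m,s]$ on the Poincaré Hilbert bundle is solved by a gauge covariant integral over causal geodesic polygons. Convergence is proved, with an error of first order in the time step, over every globally hyperbolic Riemann–Cartan space-time. Mass, spin, torsion and the potential term are arbitrary. The states are required to be Gevrey vectors of index 2 in the fiber, a dense class containing the coherent frames of finite resolution length. This index is sharp: for every larger one the sum can diverge on a torsion-free background. If the initial state is smoothed and the smoothing is removed slowly, convergence extends to all indices below 3. Beyond 3 there is a static torsion-free space-time on which the wave equation has data without a solution, so that no path integral can do better in general.

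## I. INTRODUCTION

The kinematics of a free particle of mass $m$ and spin $s$ in flat space is fixed by Wigner's classification [1]. In external fields the situation is less satisfactory, since the first order equations for $s\ge\frac32$ become inconsistent or require compensating terms [2,3]. The geometro-stochastic approach of Prugovečki [4] avoids such equations. It attaches a copy of the whole one-particle Hilbert space to every event and compares the copies by Poincaré parallel transport. Propagation is to result from summing this transport over geodesic polygons whose vertices lie on the leaves of a foliation. Drechsler and Tuckey [5] established the gauge covariance and the flat limit of such a sum for spin zero. Coleman [6] evaluated its individual factors in Robertson–Walker universes, and Clayton [7] studied general foliations of flat space.

Drechsler [8] extended the construction to arbitrary spin by means of an internal spinor variable $\alpha$. For axial torsion he argued that the limit of infinitely fine polygons solves

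$$(\Box_{\mathcal H_{[m,s]}}+\beta)\,\psi^{(s)}_x(q,p;\alpha)=0, \tag{1.1}$$

provided $\beta=0$. The argument is formal. The limit is assumed to exist, and parallel transport along the sides of each polygon does not determine the second derivatives of the sum.

Convergence of sums over geodesic polygons has since been proved for heat equations by Andersson and Driver [9] and by Bär and Pfäffle [10], and for Schrödinger equations by Fukushima [11]. These theorems concern Riemannian manifolds and bundles of finite rank. The standard theory of wave equations [12] also assumes finite rank. In (1.1), however, the curvature is an *unbounded* operator in the fiber. Lifted to the frame bundle, the equation has double characteristics. For such equations Bronshtein's theorem [13] gives solvability for Gevrey indices below 2 when the coefficients are of Gevrey class. Larger indices have been reached under hypotheses on the Hamilton map [14] which a general background does not satisfy. We know of no earlier convergence theorem for (1.1).

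The key observation of this paper is that geodesic transport fails to solve (1.1) only through holonomies of small loops. On a time step $h$, each generator of the Poincaré group therefore enters with a factor $h^2$. This identifies the states for which the errors can be summed.

We keep the equation, the bundle and the transport operator of Ref. [8], but change the weight of the paths. The contact point measure in Eq. (4.7) of [8] is replaced by the pairing of Cauchy data with a retarded kernel. No claim is made about the convergence of that formula in its original form.

Sect. II introduces the states and formulates the results. In Sect. III we construct the path integral and prove its convergence. Sect. IV establishes the limits of validity, and Sect. V treats smoothed initial states. Sect. VI contains concluding remarks.

## II. REGULAR STATES ON THE HILBERT BUNDLE

### A) The wave operator

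Let $(M,g)$ be smooth and globally hyperbolic, with signature $(+,-,-,-)$ and $\hbar=c=1$. Choose a time function $t$ with spacelike Cauchy leaves $\Sigma_t$ [15] and unit normal $\nu$. As in [8] we fix a global gauge. The fiber $H$ carries a unitary representation $U$ of a Lie group $G$ of dimension $d$, with skew-symmetric generators $X_a$. The case of interest is the representation $[m,s]$ of the covering group of the Poincaré group.

The operator in Eq. (4.3) of [8] contains a first order term $-K^\mu{}_\mu{}^\rho D_\rho$. It is absorbed by adding $-\frac12K^\mu{}_{\mu\rho}$ to $D_\rho$ and changing $\beta$ by a smooth function. We therefore adjoin to $G$ the real dilatations of the fiber and write

$$D_\mu=\partial_\mu+A^a_\mu T_a,\qquad T_a=X_a+Y_a,\qquad P=|g|^{-1/2}D_\mu|g|^{1/2}g^{\mu\nu}D_\nu+\beta. \tag{2.1}$$

The $Y_a$ are bounded and commute with all $X_b$, and $\beta$ is any smooth real function. Geodesics are always those of $g$.

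### B) Gevrey vectors and the energy inequality

For a smooth vector $v\in H$, let $v^{(n)}$ be the tensor with components $X_{a_1}\cdots X_{a_n}v$. The Gevrey vectors [16] of index $\sigma>1$ form the Fréchet space $\mathcal G^\sigma$ defined by

$$|v|_{\sigma,\rho}=\sum_{n\ge0}\frac{\rho^n}{n!^{\sigma}}\,|v^{(n)}|<\infty\qquad\text{for all }\rho\ge1. \tag{2.2}$$

The tensor $v^{(n)}$ transforms with $U\otimes(\mathrm{Ad}^*)^{\otimes n}$, so $G$ acts smoothly on $\mathcal G^\sigma$. All analytic vectors belong to $\mathcal G^\sigma$. Among them are the coherent frames $e^{-l\,p\cdot k/m}$ with $l>0$, multiplied by polynomials in $\alpha$, since their orbits extend holomorphically.

Let $\phi$ be a compactly supported function of Gevrey class $3/2$ on the Lie algebra, with integral one. Put

$$Q_l=\int\phi(\theta)\,U(e^{l\theta})\,d\theta,\qquad 0<l\le 1. \tag{2.3}$$

Integration by parts gives $|(Q_lv)^{(n)}|\le C(C/l)^n\,n!^{3/2}|v|$. Hence $Q_l$ maps $H$ into $\mathcal G^2$. Moreover $Q_l\to1$ strongly on $H$ and on each $\mathcal G^\sigma$.

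For a section $\Psi$, the tensor $\Psi^{(n)}$ is a section of a bundle of the same type (2.1), now with $\|Y_a\|\le C(n+1)$. Equivariance gives $D\Psi^{(n)}=(D\Psi)^{(n)}$ and $P\Psi^{(n)}=(P\Psi)^{(n)}$. With $L^2$ norms on $\Sigma_t$, define

$$e_n=(n+1)\|\Psi^{(n)}\|+\|D\Psi^{(n)}\|,\qquad \mathcal E_{\sigma,\rho}=\sum_n\frac{\rho^ne_n}{n!^\sigma},\qquad \|f\|_{\sigma,\rho}=\sum_n\frac{\rho^n\|f^{(n)}\|}{n!^\sigma}. \tag{2.4}$$

Here $D\Psi$ includes all four components in a frame adapted to the leaves. Sections will be supported in a fixed compact part of $0\le t\le T$, and constants may depend on this set.

For $u=\Psi^{(n)}$ consider the tensor $\mathrm{Re}\langle D_\mu u,D_\nu u\rangle-\frac12g_{\mu\nu}\langle D^\rho u,D_\rho u\rangle$. Its divergence is

$$\mathrm{Re}\langle(P-\beta)u,D_\nu u\rangle+\mathrm{Re}\langle D^\mu u,F^a_{\mu\nu}T_au\rangle+O\big((n+1)|Du|^2\big),$$

where $F$ is the curvature. Since $|X_au|\le|\Psi^{(n+1)}|$, we obtain

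$$\dot e_n\le C(n+1)e_n+C\|\Psi^{(n+1)}\|+C\|(P\Psi)^{(n)}\|. \tag{2.5}$$

This holds for sections which are $C^1$ and piecewise smooth.

The weights $w_n=\rho^n/n!^2$ satisfy $w_n\|\Psi^{(n+1)}\|\le(n+1)w_{n+1}e_{n+1}$. Following Ovsyannikov [17], we let $\rho$ decrease exponentially with time, which absorbs all terms proportional to $n$. Summing (2.5) yields

$$\mathcal E_{2,\rho}(t)\le e^{C(t-t')}\Big[\mathcal E_{2,\rho e^{C(t-t')}}(t')+C\int_{t'}^t\|P\Psi(t'')\|_{2,\rho e^{C(t-t'')}}\,dt''\Big]. \tag{2.6}$$

### C) Formulation of the results

Let $\mathcal D^\sigma$ be the space of smooth, compactly supported Cauchy data $(\Psi_0,\Psi_1)=(\Psi,D_\nu\Psi)|_{\Sigma_0}$ with values in $\mathcal G^\sigma$. For a fixed support it is a Fréchet space. A *solution* is a weak solution of $P\Psi=0$ for which $\Psi$ and $D\Psi$ are continuous in $t$ with values in $L^2_{\rm loc}$. We denote by $\Psi_N$ the polygon sum (3.5) for a partition of $[0,T]$ into $N$ steps of maximal length $\varepsilon$.

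**(A)** *On every background, solutions are uniquely determined by their data. For data in $\mathcal D^2$ a solution $\Psi$ exists, and for small $\varepsilon$*

$$\sup_{t\le T}\mathcal E_{2,\rho}[\Psi_N-\Psi](t)\le C\varepsilon\,\mathcal E_{2,C\rho}[\Psi](0). \tag{2.7}$$

*The constant does not depend on $\rho$ or on the representation, hence not on $m$ and $s$.*

**(B)** *Take $\mathbb R^{1,1}\times S^2$ without torsion, with constant $\beta$, any $m>0$ and any $s$. For every $\sigma>2$ and small $T>0$ there are data in $\mathcal D^\sigma$ for which $\|\Psi_N(T)\|$ is unbounded along the equidistant partitions.*

**(C)** *Take the metric $e^{2z^3/3}(dt^2-dz^2)-dx_1^2-dx_2^2$ without torsion, with $\beta=0$, any $m>0$ and any $s$. For every $\sigma>3$ and $T>0$ there are data in $\mathcal D^\sigma$ which have no solution on $[0,T]$.*

**(D)** *On every background, data in $\mathcal D^\sigma$ with $2<\sigma<3$ have a solution. It depends continuously on the data in all the norms $\sup_t\mathcal E_{\sigma,\rho}$. It is the limit, in these norms, of the polygon sums started from $(Q_l\Psi_0,Q_l\Psi_1)$ with $l=|\log\varepsilon|^{-1/3}$.*

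## III. QUANTUM PROPAGATION ALONG CAUSAL POLYGONS

### A) The short-time kernel

For nearby points let $\tau(x,y)$ be the parallel transport from $y$ to $x$ along the geodesic. Its matrix elements between coherent frames are the free-fall propagators of [8]. Let $\Gamma$ be the squared geodesic interval and $\Delta$ the van Vleck determinant. We set

$$\mathcal K=V\,[R_2-\mu(y)R_4],\qquad V=\Delta^{1/2}\tau,\qquad R_2=\frac{\delta_+(\Gamma)}{2\pi},\qquad R_4=\frac{\theta_+(\Gamma)}{8\pi}, \tag{3.1}$$

where $+$ restricts $x$ to the future of $y$. The function $\mu$ is

$$\mu=\beta+\Box\Delta^{1/2}\big|_{x=y}=\beta-R/6,$$

with the sign of $R$ chosen so that $\Box+R/6$ is conformally invariant.

This is the beginning of Hadamard's expansion [12,18]. The transport equation for $V$ gives $P(VR_2)=\delta+(PV)R_2$ and $P(VR_4)=VR_2+(PV)R_4$. These identities use only the Leibniz rule and remain valid on smooth vectors. Thus

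$$P\mathcal K=\delta+\mathcal W,\qquad \mathcal W=(PV-\mu V)R_2-\mu\,(PV)R_4. \tag{3.2}$$

Write $h=t-t'$. In polar normal coordinates at $x\in\Sigma_t$ one has, for a smooth two-point function $Z$,

$$\int Z\,R_{2i}\,\varphi\,dy=\int_{t'<t}dt'\;h^{2i-1}\int c_i\,Z(x,y)\,\varphi(y)\,d\omega,\qquad i=1,2. \tag{3.3}$$

The velocity $\omega$ ranges over the unit sphere for $i=1$ and over the unit ball for $i=2$. The point $y$ is the intersection of $\Sigma_{t'}$ with the past geodesic from $x$ of velocity $\omega$. Both $y$ and $c_i$ are smooth up to $h=0$. For fixed $\omega$ and small $h$, the map $x\mapsto y$ is a diffeomorphism close to the identity.

One step of the propagation, from data on $\Sigma_{t'}$, is defined by

$$\tilde\Psi(x)=\int_{\Sigma_{t'}}\mathcal K\overleftrightarrow D\Psi:=\int_{\Sigma_{t'}}\big[\mathcal K\,\Psi_1-(D_\nu^y\mathcal K)\,\Psi_0\big]. \tag{3.4}$$

This is $\mathcal K$ applied to the distribution $\mathcal J$ given by $\delta_\Sigma\Psi_1$ plus the covariant divergence of $\nu\,\delta_\Sigma\Psi_0$. For any smooth $\Phi$ with these data, $\mathcal J$ is the singular part of $P(\theta(t-t')\Phi)$.

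By (3.3), both $\mathcal K\mathcal J$ and $\mathcal W\mathcal J$ are step functions in $t$ times smooth sections. Comparing singular parts in $P\mathcal K\mathcal J=\mathcal J+\mathcal W\mathcal J$ shows that $\tilde\Psi$ attains the prescribed data. It also shows that $P\tilde\Psi=\mathcal W\mathcal J=:f$ for $t>t'$.

Iteration gives, for $t_{N-1}<t(x)\le t_N$,

$$\Psi_N(x)=\int_{\Sigma_{t_{N-1}}}\!\!\cdots\int_{\Sigma_{0}}\mathcal K(x,x_{N-1})\overleftrightarrow D\,\mathcal K(x_{N-1},x_{N-2})\cdots\mathcal K(x_1,x_0)\overleftrightarrow D\,\Psi(x_0), \tag{3.5}$$

and correspondingly at earlier times. This is an integral over polygons with null or timelike geodesic sides. Gauge transformations at the intermediate vertices cancel. The section $\Psi_N$ is $C^1$, piecewise smooth, and supported in the causal future of the data. For $\beta=0$ in Minkowski space without torsion, $\mathcal W=0$ and (3.5) is exact for every $N$.

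### B) Passage to the limit

Write $D^x_\mu\tau=\tau\,a_\mu^bT_b$. The coefficients $a_\mu^b$ vanish on the diagonal, and so do those of $D^y\tau$. In normal coordinates at $y$ we have $x^\mu a^b_\mu=0$, so the divergence of $a^b$ vanishes on the diagonal too. On the support of the kernels it follows that

$$\begin{aligned}PV-\mu V&=\tau\,[\,O(h)+O(h)\,T+O(h^2)\,T^2\,],\\ D^y(PV-\mu V)&=\tau\,[\,O(1)+O(1)\,T+O(h)\,T^2+O(h^3)\,T^3\,].\end{aligned} \tag{3.6}$$

Here $T^i$ stands for products of $i$ generators. On tensors of rank $n$, $\tau$ has norm at most $e^{C(n+1)h}$.

Insert (3.6) in (3.3). The normal derivative in $\mathcal J$ becomes a derivative with respect to $t'$. Put $a_n=\|\Psi^{(n)}(t')\|$ and $b_n=\|D\Psi^{(n)}(t')\|$. Minkowski's inequality gives

$$\|f^{(n)}(t)\|\le Ce^{Cnh}\big[h^2(b_n+b_{n+1})+h^3b_{n+2}+h(a_n+a_{n+1})+h^2a_{n+2}+h^4a_{n+3}\big]. \tag{3.7}$$

The $R_4$ term carries two more powers of $h$ and obeys the same bound.

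Now multiply by $w_n$, use $w_n\le(n+i)^{2i}w_{n+i}$, and shift the index. Each term of (3.7) is then at most $h(n+1)^2w_ne_n$ times a power of $(n+1)h$. Absorbing these powers in the exponential, we find

$$\|f(t)\|_{2,\rho}\le Ch\sum_n(n+1)^2e^{Cnh}\,w_n\,e_n(t'). \tag{3.8}$$

Substitute this in (2.6). The $n$-th term of the energy is multiplied by at most

$$e^{C(n+1)h}\,[1+C(n+1)^2h^2]\le e^{C'(n+1)h}.$$

Thus one step satisfies $\mathcal E_{2,\rho}(t)\le e^{C'h}\mathcal E_{2,\rho e^{C'h}}(t')$. This iterates with constants independent of the partition. Using (3.8) once more,

$$\mathcal E_{2,\rho}[\Psi_N](t)\le C\,\mathcal E_{2,C\rho}(0),\qquad \|P\Psi_N(t)\|_{2,\rho}\le C\varepsilon\,\mathcal E_{2,C\rho}(0). \tag{3.9}$$

The difference of two polygon sums has zero data. By (2.6) and (3.9) the sums form a Cauchy family, whose limit is a solution satisfying (2.7).

For uniqueness, let $\Psi$ be a solution with zero data. The adjoint $P^*$ again has the form (2.1). Let $\Phi_N$ be its backward polygon sums, started from regular data $(0,\Phi_1)$ on $\Sigma_{t_1}$. Green's formula and (3.9) give

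$$\Big|\int_{\Sigma_{t_1}}\langle\Phi_1,\Psi\rangle\Big|=\Big|\int_{0<t<t_1}\langle P^*\Phi_N,\Psi\rangle\Big|=O(\varepsilon).$$

Since $\mathcal G^2$ is dense in $H$, we get $\Psi=0$. This proves (A).

The limit does not depend on the foliation. Sums for two foliations with the same initial leaf differ by a section with zero data and a source tending to zero, so (2.6) applies to their difference.

## IV. THE LIMITS OF CONVERGENCE

### A) Removal of the translations

Both backgrounds in (B) and (C) are products of a flat plane and a curved surface. The translations of the flat factor commute with the rest of the connection and are removed by a gauge transformation. We take data independent of the flat spatial coordinates, cut off so far out that the cutoff does not affect a fixed inner region.

On the mass shell put $k_1+ik_2=pe^{i\vartheta}$ in case (B), and $k_0\pm k_3=pe^{\pm\vartheta}$ in case (C). The remaining generators are $\partial_\vartheta$ and the translations, which are $ip(\cos\vartheta,\sin\vartheta)$ or $ip(\cosh\vartheta,\sinh\vartheta)$, respectively. Consider states

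$$v=f_0(p)\,g_0\,u(\vartheta)\,\mathsf e(k). \tag{4.1}$$

The factors are chosen as follows, with all cutoffs of Gevrey class $3/2$.

- $f_0=e^{-p^{3/5}}$ for $p\ge2m$, and $f_0=0$ for $p\le3m/2$.
- In case (B), $g_0$ is a bump function of $k_3/p$. In case (C), $g_0=1$ and $u$ has compact support.
- $\mathsf e(k)$ is $(k_0+k_3)^{-s}$ times the constant $D^{(s,0)}$ spinor belonging to this null direction. In case (B) its phase is adjusted to make it rotation invariant, so that $u$ has Fourier indices in $s+\mathbb Z$.

The connection then acts on $u$ alone, with $p$ as a parameter.

Let $v_j$ correspond to $u=g_1(\vartheta)e^{\pm ij\vartheta}$, with $g_1=1$ in case (B) and $g_1\ge0$ a bump function in case (C). Then

$$|v_j|_{\sigma,\rho}\le C_\rho\exp(C_\rho\,j^{1/\sigma}),\qquad\sigma\ge2. \tag{4.2}$$

To see this, note that $p$ and $k_0+k_3$ are comparable to $k_0$ on the support. The changes of $\log p$, $\vartheta$ and the argument of $g_0$ under a Lorentz transformation are therefore holomorphic and bounded near the identity, uniformly in $k$. Cauchy's estimate bounds $n$ derivatives of $e^{ij\vartheta}$ by $C^n(j+n)^n$. The other factors, including the translation phase, contribute $C^{n+1}n!^{5/3}$, because $f_0$ absorbs powers of $p$. The Leibniz rule and summation in (2.2) give (4.2).

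Let $\Psi_N^0$ be the polygon sum for $u$ with the translations omitted, that is, at $p=0$. We claim that for real $u$-data and small $T$,

$$\|\Psi^0_N(t)\|\le C\,\|\Psi_N(t)\|,\qquad t\le T, \tag{4.3}$$

uniformly in $N$, where the left side refers to the inner region.

Fix $x$ and $\vartheta$, and let $F(p)$ be the value of the polygon sum for $u$. Transport along a polygon shifts $\vartheta$ and multiplies by $e^{ipc}$, where $|c|\le aT$ with $a$ independent of $N$. By (3.3), $F$ is the Fourier transform of a distribution supported in $[-aT,aT]$.

Choose a Gevrey-$3/2$ cutoff $\hat K_0$ equal to one on $[-1,1]$. Then $|K_0(p)|\le Ce^{-c|p|^{2/3}}$, and $F=K*F$ with $K(p)=aTK_0(aTp)$. If $8maT\sup|K_0|\le1$, this gives

$$\sup_{|p|\le2m}|F|\le\tfrac12\sup_{|p|\le2m}|F|+C\int_{|p|\ge2m}e^{-c'|p|^{2/3}}|F(p)|\,dp,$$

an inequality of Logvinenko–Sereda type [19]. For real data $F(-p)=\overline{F(p)}$. Hence

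$$|F(0)|^2\le C\int_{2m}^\infty f_0^2\,|F|^2\,dp.$$

Integration over $x$ and $\vartheta$ proves (4.3).

### B) Divergence beyond index 2

On $\mathbb R^{1,1}\times S^2$, with the radius as unit of length, take sections with $\partial_\vartheta=ij$ and total angular momentum $j+r$. Here $r$ is a fixed nonnegative integer. At $p=0$, averaging the transport over a circle of radius $\lambda$ multiplies such a section by the Wigner function [20]

$$d^{\,j+r}_{jj}(\lambda)=\cos^{2j}(\lambda/2)\,P_r^{(0,2j)}(\cos\lambda). \tag{4.4}$$

Thus (3.4) acts on data $(0,\Psi_1)$ by a scalar function $\gamma_j(t)$. By invariance under time translations, one step is the matrix

$$\begin{pmatrix}\gamma_j'&\gamma_j\\ \gamma_j''&\gamma_j'\end{pmatrix}. \tag{4.5}$$

Measure lengths in units of $[(2r+1)j]^{-1/2}$ and let $j\to\infty$. Put $b=1/(2r+1)$. Locally uniformly, with all derivatives, (4.4) tends to

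$$L(\lambda)=e^{-b\lambda^2/4}L_r(b\lambda^2/2),$$

where $L_r$ is the Laguerre polynomial. Also $\Delta\to1$, and the term with $\mu$ disappears. So $\gamma_j$ converges in $C^2$ to $\gamma(t)=t\langle L\rangle_t$. The bracket is the mean over the sphere of radius $t$ in $\mathbb R^3$, with $\lambda$ the distance from an axis.

The function $L$ solves $\nabla^2L=(-1+b^2\lambda^2/4)L$ with $L(0)=1$. Hence $L=J_0+O(b^2)$ and $\gamma=\sin t+O(b^2)$. Applying the planar Laplacian in $k$ to $t\langle J_0(k\lambda)\rangle_t=\sin(tk)/k$ at $k=1$ gives $-t\langle\lambda^2J_0\rangle_t$. Since $\gamma''=t\langle\nabla^2L\rangle_t$, we obtain

$$\gamma''+\gamma=\tfrac{b^2}4\,(t^2\sin t+t\cos t-\sin t)+O(b^4).$$

Integrating $(\gamma'^2+\gamma^2)'=2\gamma'(\gamma''+\gamma)$, we find the limiting determinant of (4.5):

$$\gamma'^2-\gamma\gamma''=1+\tfrac{b^2}4\sin t\,(t\cos t-\sin t)+O(b^4). \tag{4.6}$$

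At $t=5\pi/4$ the coefficient of $b^2$ is $(5\pi/4-1)/8>0$. Fix $r$ so large that the determinant exceeds one there and $\gamma\neq0$.

Choose $j=j_N\asymp N^2$ so that $[(2r+1)j]^{1/2}\,T/N\to5\pi/4$. For large $N$ the matrix (4.5) has an eigenvalue of modulus at least $1+c$, with $c>0$. Its eigenvector has a first component bounded away from zero.

Use this eigenvector as data and apply (4.3) to the real and imaginary parts. For one of them, $\|\Psi_N(T)\|\ge c'(1+c)^N$. By (4.2), every seminorm of these data in $\mathcal D^\sigma$ is at most $N^C\exp(CN^{2/\sigma})$. For $\sigma>2$ the maps from the data to $\Psi_N(T)$ are therefore not equicontinuous. The uniform boundedness principle proves (B).

### C) Failure of the wave equation beyond index 3

The metric in (C) is globally hyperbolic, since causal curves obey $|dz|\le dt$ and $|dx_\perp|\le e^{z^3/3}dt$. Its Lorentz connection is $z^2dt$. By (A), applied also to the representation with $p=0$, both sides of (4.3) converge. It suffices to study

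$$(\partial_t+z^2\partial_\vartheta)^2u=\partial_z^2u. \tag{4.7}$$

We shall exhibit an instability of the kind found by Schiff, Snyder and Weinberg [21] for charged bosons in a deep potential well.

Pham The Lai and Robert [22] proved that, for some $c\in\mathbb C$, the equation $Y''=(y^2-c)^2Y$ has a nonzero Schwartz solution on the real line. The solution decaying at $+\infty$ is unique up to a factor, so $Y$ is even or odd. By Sibuya's theorem [23] it can be normalized so that

$$Y\sim y^{-1}\exp(-y^3/3+cy)$$

in closed subsectors of $|\arg y|<\pi/2$, with the corresponding asymptotics for $Y'$.

After complex conjugation we may write $c=|c|e^{-i\chi}$ with $0\le\chi\le\pi$. Put $\omega=e^{i\pi/3}c$ and $\psi(\zeta)=Y(e^{-i\pi/6}\zeta)$. Then

$$\psi''+(\omega-\zeta^2)^2\psi=0,\qquad \psi\sim{\rm const}\cdot\zeta^{-1}e^{i(\zeta^3/3-\omega\zeta)}\quad(\zeta\to+\infty). \tag{4.8}$$

We show that $\chi>\pi/3$. If $\chi<\pi/3$, the function $Y_1(y)=Y(e^{-i\chi/2}y)$ decays for $y>0$, and integration by parts gives

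$$\int_0^\infty|Y_1'|^2+e^{-3i\chi}\int_0^\infty(y^2-|c|)^2|Y_1|^2=0,$$

which is impossible. If $\chi=\pi/3$, then $\omega$ is real. An even or odd solution of (4.8) is then a multiple of a real function, contrary to its asymptotics. Hence $\mathrm{Im}\,\omega<0$, and $\psi$ decays exponentially at both ends.

Choose a real test function $\varphi$ with $\int\psi\varphi\ne0$. Solve (4.7) with $u=0$ and $\partial_tu=\varphi(j^{1/3}z)\,g_1(\vartheta)\cos j\vartheta$ at $t=0$. In the variables $(\bar t,\zeta)=j^{1/3}(t,z)$, the function $\tilde u=\int e^{ij\vartheta}u\,d\vartheta$ satisfies $(\partial_{\bar t}-i\zeta^2)^2\tilde u=\partial_\zeta^2\tilde u$. By (4.8),

$$e^{-i\omega\bar t}\int\psi\,[\partial_{\bar t}\tilde u+i(\omega-2\zeta^2)\tilde u]\,d\zeta \tag{4.9}$$

is constant in time. Initially its modulus is at least $cj^{-1/3}$.

Average (4.9) against a smooth bump on a unit interval ending at $\bar t=j^{1/3}T$, and integrate by parts. Since $u$ has bounded support in $\vartheta$, (4.3) yields

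$$\sup_{t\le T}\|\Psi(t)\|\ge j^{-C}\exp(|\mathrm{Im}\,\omega|\,Tj^{1/3}).$$

Every seminorm of the data is at most $j^C\exp(Cj^{1/\sigma})$. So for $\sigma>3$ the solution does not depend continuously on the data. If all data in $\mathcal D^\sigma$ had solutions, uniqueness and the closed graph theorem would imply continuity. This proves (C) for small $T$, and hence for all $T$.

## V. PROPAGATION OF SMOOTHED STATES

For generators of size $\Lambda$, inequality (2.5) permits growth at the rate $\Lambda^{1/2}$. To prove (D) we must show that growth is only polynomial over times slightly shorter than $\Lambda^{-1/3}$. We first treat an abelian model and then reduce the general case to it. Fix $2<\sigma<\sigma'=3-2\eta<3$.

### A) The abelian case

Use coordinates $(w,r,y^1,y^2)$, with indices $A\in\{1,2\}$ and $I,J\in\{r,1,2\}$. Let

$$\nabla_w=\partial_w+i(ar+V_w),\qquad\nabla_r=\partial_r,\qquad\nabla_A=\partial_A+iV_A,$$
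$$P_0=\nabla_w\partial_r+\partial_r\nabla_w-\nabla_A\nabla_A+\nabla_Ic^{IJ}\nabla_J. \tag{5.1}$$

The real constant $a$ and the real smooth functions $V_\mu(w,y)$ may be arbitrarily large. The matrix $c^{IJ}$ is real, symmetric and small in $C^2$.

Let $\Theta$ be a Lipschitz function with $-d\Theta$ uniformly future timelike for the inverse metric $2\partial_w\partial_r-\partial_A\partial_A$. Let $\Omega$ be the bounded part of $\{\Theta>0\}$ lying to the future of a spacelike surface. All functions take values in a Hilbert space and vanish to the past of that surface.

We use the Riemann–Liouville half-integral along $r$,

$$\mathcal Iu(r)=\pi^{-1/2}\int^r(r-r')^{-1/2}u(r')\,dr',\qquad [u]^2=\sum_I\|\nabla_I\mathcal Iu\|^2_{L^2(\Omega)}.$$

It is bounded on $L^2(\Omega)$ and commutes with the $\nabla_I$. With $z=\mathcal Iu$ one has $u=\mathcal I\partial_rz$, so $\|u\|\le C[u]$.

For a smooth function $c$, composition of the two half-integrals gives

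$$\mathcal I(cu)=cz+K_cz,\qquad K_cz=-\int^r\partial_{r'}\bar c(r,r')\,z(r')\,dr',$$
$$\bar c(r,r')=\frac1\pi\int_0^1\frac{c(r'+\theta(r-r'))}{\sqrt{\theta(1-\theta)}}\,d\theta. \tag{5.2}$$

The operators $K_c$ and $\partial_rK_c$ have norms at most $C\|c\|_{C^1}$ and $C\|c\|_{C^2}$, respectively.

Taking $c=r$ gives $\mathcal I(2iar\,\partial_ru)=2iar\,\partial_rz-iaz$. The last term cancels the commutator $[\partial_r,\nabla_w]=ia$. Therefore

$$\mathcal IP_0u=2\nabla_w\partial_rz-\nabla_A\nabla_Az+\nabla_I(c^{IJ}+K_{c^{IJ}})\nabla_Jz. \tag{5.3}$$

Take the real part of the scalar product with $\Theta\,\partial_rz$. The first two terms give

$$\int_\Omega\Big[-\Theta_w|\partial_rz|^2+\Theta_A\,\mathrm{Re}\langle\partial_rz,\nabla_Az\rangle-\tfrac12\Theta_r|\nabla_Az|^2\Big]\ge c\,[u]^2,$$

because $\Theta_w,\Theta_r<0$ and $\Theta_A\Theta_A<2\Theta_w\Theta_r$ uniformly.

In the last term of (5.3), integrate by parts first in the direction $I$ and then in $r$. For the part with $c^{IJ}$ use its symmetry, and for the other part use the bound on $\partial_rK_c$. The result is $O(\|c\|_{C^2})[u]^2$ and can be absorbed.

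Consequently, if $P_0u=f+\sum_i(b_i^I\nabla_I+b_i)u_i$ with scalar coefficients, then

$$[u]\le C\Big(\|f\|+\sum_i\|b_i\|_{C^1}[u_i]\Big), \tag{5.4}$$

where $\|b_i\|_{C^1}$ includes the $b_i^I$. The constant is independent of $a$ and $V_\mu$.

### B) The general case

Let $u=\Psi^{(n)}$ vanish for $t\le t_0$. Let $S$ be a slab $t_0<t<t_1\le t_0+3\delta$, with $\delta$ small and $n\le\delta^{-3/2}$. We show that for every $k\ge1$,

$$\|u\|_S\le C_k\,e^{C_1n\delta}\Big[\delta^{-3d}\|Pu\|_S+\delta^{\sigma'k}\Big(\|Du\|_S+\sum_{i\le k}\|u^{(i)}\|_S\Big)\Big], \tag{5.5}$$

with $C_1$ independent of $k$.

In local coordinates around a point $x_0\in\Sigma_{t_0}$ put

$$\Theta=\delta^{-1}\min\{t_1-t,\ t_0+4\delta-t-c|\vec x-\vec x_0|\},$$

with $c$ small. The resulting truncated cones $\Omega$ cover $S$ with bounded overlap. It suffices to prove (5.5) on one of them.

*Localization in the fiber.* We use wave packets in the representation, in the spirit of [24]. Put $\Lambda=\delta^{-3+2\eta}$ and $\Lambda_1=\delta^{-2+\eta}$. For $\xi\in\mathbb R^d$ with $|\xi|\le\Lambda$ define

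$$|v|^2_{\xi,j}=\sum_{n'\le j}\Lambda_1^{-2n'}\sum_{a_1,\dots,a_{n'}}|(X_{a_1}-i\xi_{a_1})\cdots(X_{a_{n'}}-i\xi_{a_{n'}})v|^2,$$

and let $|v|_{\xi,-j}$ be the dual Hilbert norm. We need three properties.

First, skew-symmetry and $\|Y_a\|\le C\Lambda_1$ give

$$|(T_a-i\xi_a)v|_{\xi,-j}\le C\Lambda_1|v|_{\xi,-j+1}. \tag{5.6}$$

Second, a group element within distance $O(\delta)$ of the identity has norm at most $C_je^{Cn\delta}$ in these norms. Indeed, conjugation changes $X_a-i\xi_a$ into a bounded combination of such operators plus a constant of size $O(\delta\Lambda)$, and $\delta\Lambda\le\Lambda_1$.

Third,

$$|v|\le C_j\int_{|\xi|\le\Lambda}|v|_{\xi,-j}\,d\xi+C_k\Lambda^{-k}\sum_{i\le k}|v^{(i)}|. \tag{5.7}$$

To prove (5.7), let $\chi$ be a cutoff equal to one near the origin and supported in the unit ball. Put

$$\Pi_\xi=\int e^{-i\xi\cdot\theta}\chi(\Lambda_1\theta)\,U(e^\theta)\,d\theta.$$

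Acting on $U(e^\theta)$, the generator $X_a$ is a vector field $\partial_a+O(\theta)\partial$. Integration by parts shows that $X_a-i\xi_a$ replaces the cutoff in $\Pi_\xi^*$ by another of the same kind, times $O(\Lambda_1+\Lambda/\Lambda_1)=O(\Lambda_1)$. Hence $|\Pi_\xi^*v|_{\xi,j}\le C_j|v|$, and by duality $|\Pi_\xi v|\le C_j|v|_{\xi,-j}$.

Now $(2\pi)^{-d}\int\chi(\xi/\Lambda)\Pi_\xi v\,d\xi$ averages $U(e^\theta)v$ with a kernel of width $\Lambda^{-1}$. Since $\Lambda_1/\Lambda=\delta^{1-\eta}$, this kernel has integral one and vanishing higher moments, up to errors of arbitrarily high order in $\delta$. Taylor's formula for $U(e^\theta)v$ gives (5.7).

*Adapted coordinates and gauge.* Fix $\xi$. The real two-form $\xi_aF^a_{\mu\nu}(x_0)$ generates a flow on the sphere of null directions. This flow has a fixed point, which is a null eigenvector $\ell$. Normalize it by $dt(\ell)=1$.

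Solve the eikonal equation for $w$ with linear data on $\Sigma_{t_0}$ and $\nabla w(x_0)=\ell$. Let $r$ be the parameter along the integral curves of $\nabla w$, and let $y^A$ be constant along them. Then $g^{ww}=g^{wA}=0$ and $g^{wr}=1$. A linear change makes the inverse metric at $x_0$ equal to $2\partial_w\partial_r-\partial_A\partial_A$. The eigenvector property says that $\xi_aF^a_{rA}(x_0)=0$.

Choose a gauge which agrees with the original one at $x_0$ and has $A(x_0)=0$ and $A_r=0$. On $\Omega$ the gauge transformation is within $O(\delta)$ of the identity. All these constructions are uniformly smooth in $x_0$ and $\ell$.

In this gauge $\partial_rA_\mu=F_{r\mu}$. Rescale the coordinates by $\delta$. Then $\delta D_r=\partial_r$, and the other components are

$$\delta D_\mu=\nabla_\mu+O(\Lambda\delta^3)+O(\delta^2)^a\,(T_a-i\xi_a). \tag{5.8}$$

Here $\nabla_\mu$ has the form (5.1), and the coefficients are estimated in $C^2$. Both $\Lambda\delta^3$ and $\Lambda_1\delta^2$ are $O(\delta^\eta)$.

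Conjugation with $|g|^{1/4}$ turns $\delta^2P$ into $P_0$, with $c^{IJ}=O(\delta)$, plus errors of the type allowed in (5.4). No error contains $\nabla_w$, because $g^{ww}=g^{wA}=0$, $g^{wr}=1$ and $\delta D_r=\partial_r$ hold exactly. The errors contain at most two factors $T_a-i\xi_a$. Applying (5.4) in the norm $|\cdot|_{\xi,-j}$, and using (5.6), gives

$$[u]_{-j}\le C_j\big(\delta^2\|Pu\|+\delta^\eta[u]_{-j+2}\big).$$

Iterate from $j=2J$ down to zero, and use $[u]_0\le C(\|Du\|+\|u^{(1)}\|+\Lambda\|u\|)$. Return to the original gauge and insert the result in (5.7). Choosing $\eta J\ge3(d+1+k)$ proves (5.5).

### C) Summation

Let $\Psi$ vanish for $t\le0$, be $C^1$ and piecewise smooth with values in $\mathcal G^2$, and satisfy $P\Psi=f$. Put

$$w_n(t)=\frac{(\rho e^{-\kappa t})^n}{n!^\sigma},\qquad \mathcal M(t)=\sup_{n,\ t'\le t}w_n(t')\,e_n(t')<\infty.$$

For large $n$ choose $\delta=(\log n)/n$ and $t_0=t-3\delta$. Multiply $\Psi$ by a time cutoff which rises from zero to one on $[t_0,t_0+\delta]$. Apply (2.5) to the product, and estimate its tensor of rank $n+1$ by (5.5). Since $e^{Cn\delta}=n^C$, we get

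$$e_n(t)\le C_k\,n^{C_2}\max_{n\le i\le n+k+1}\Big(\sup_{[t_0,t_0+\delta]}e_i+\delta^{\sigma'k}\sup_{[t_0,t]}e_i+\sup\|f^{(i)}\|\Big),$$

where $C_2$ is independent of $k$.

For these $i$ and $0\le t'\le t$ one has $w_n(t)/w_i(t')\le Cn^{\sigma(k+1)}e^{-\kappa n(t-t')}$. Therefore

$$w_ne_n(t)\le Cn^{C_2+\sigma(k+1)}\big(n^{-2\kappa}+\delta^{\sigma'k}\big)\,\mathcal M(t)+C\sup\|f\|_{\sigma,2\rho}.$$

Choose $k$ with $(\sigma'-\sigma)k>C_2+\sigma$, and then $\kappa$ with $2\kappa>C_2+\sigma(k+1)$. The coefficient of $\mathcal M$ is now at most $\frac12$ for all $n\ge n_0$.

For $n<n_0$, (2.5) gives $w_ne_n(t)\le C\int_0^t\mathcal M+C\sup\|f\|_{\sigma,2\rho}$. Gronwall's lemma then bounds $\mathcal M$. Thus for every $\rho$ there is a $\rho'$ such that

$$\sup_t\mathcal E_{\sigma,\rho}[\Psi]\le C\sup_t\|P\Psi\|_{\sigma,\rho'}. \tag{5.9}$$

For data in $\mathcal D^2$, apply (5.9) to $\Psi_N-\Phi$, where $\Phi$ is the extension of the data linear in $t$. Let $N\to\infty$ and use (3.9). This bounds $\sup_t\mathcal E_{\sigma,\rho}$ of the solution by a continuous seminorm of the data in $\mathcal D^\sigma$.

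Since $Q_l\to1$ on $\mathcal D^\sigma$, the solution map extends continuously to $\mathcal D^\sigma$. The solutions with smoothed data converge to the solution with the given data.

Finally, the bound following (2.3) gives $\mathcal E_{2,\rho}\le C\exp(Cl^{-2})$ for the smoothed data. With $l=|\log\varepsilon|^{-1/3}$, the error (2.7) is at most $C\varepsilon\exp(C|\log\varepsilon|^{2/3})$, which tends to zero. This proves (D).

## VI. DISCUSSION AND CONCLUSION

We have obtained a convergent, Poincaré gauge covariant path integral for Eq. (1.1) with arbitrary mass and spin. Its limit is causal at all distances and independent of the foliation. The amplitude $\psi^{(s)}(x,p;\alpha)$ of [8] is recovered by projecting $\Psi(x)$ on the coherent frame at the point of contact. The restrictions of [8] to axial torsion and to $\beta=0$ are not needed. Since the convergence proofs use only unitarity, they apply equally to the bosonic and fermionic Fock bundles.

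The curvature term left undetermined in [8] can be read off from (3.1). For trace-free torsion, a sum over null polygons alone corresponds to $\mu=0$. It therefore gives $\beta=R/6$ for every spin. Any other value of $\beta$ is produced by the timelike sides.

The results also give the finite resolution length a precise role. States built from finitely many coherent frames with $l>0$ propagate over every globally hyperbolic background. By (C), some smooth states have no evolution at all, even without torsion. The threshold is 2 for the plain sum and 3 for the smoothed sum. These thresholds refer to the class of all backgrounds, and particular space-times may behave better. The borderline case $\sigma=3$ is not decided here.

For trace-free torsion, Green's formula shows that $\mathrm{Im}\int_{\Sigma_t}\langle\Psi,D_\nu\Psi\rangle$ is conserved. As for the Klein–Gordon equation, this form is indefinite. A conserved one-particle probability in a general gravitational field does not follow from our results.
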